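\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal energy thresholds for multipartite entanglement in spin chains and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the lowest exchange energy compatible with a given entanglement depth in antiferromagnetic Heisenberg chains and rings. For any spin $s$ and any even $k$, the optimal energy per spin of $k$-producible states follows from a one-parameter minimization on $k$ spins. It lies between $s/(33k)$ and $3s/k$ above the ground-state value. For $s=1/2$ we solve the minimization for all even $k$. In particular, the biseparable minimum of an even number $N$ of qubits is exactly $E_{N-2}-3/4$, where $E_m$ is the ground-state energy of the open $m$-spin chain. Finally, we prove that in open chains of any length and any spin the biseparable minimum exceeds the ground-state energy by at least $s/33$ and at most $s$.
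\end{abstract}

\maketitle

The energy of a spin system certifies entanglement whenever it falls below the minimum allowed to separable states \cite{toth,dowling}. Lower thresholds certify entanglement among larger numbers of spins \cite{gtb,gt,gabriel}. For the qubit Heisenberg chain, the optimal threshold for $k$-producible states was derived analytically for $k=2$ \cite{gtb}. G\"uhne and T\'oth reduced the general case to nonlinear optimizations over blocks of all sizes up to $k$, and solved these numerically for $k=3,4$ \cite{gt}. Troiani and Siloi computed the biseparable minima of chains of $N\le8$ spins $s\le5/2$. They also proved that for even $N$ this minimum lies above the ground-state energy, without bounding the difference \cite{ts}. They later extended both results to rings \cite{st}. In their qubit data the best partition always splits off two spins, and two even subsystems always have zero coupling energy. More recent bounds with prescribed marginals refer to a fixed partition into blocks \cite{tp}. To our knowledge, the optimal thresholds for larger $k$ and $N$, and the behavior of the gap as $N$ grows, have remained open.

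Here we address these questions analytically. We first show that the block energies are concave on even block lengths, which identifies the optimal $k$-producible states for any $s$. For qubits we then prove a sharp inequality between the energy of an even chain and the polarization of its ends. It gives the exact thresholds for all even $k$ and $N$, and proves both of the above observations at every even size. Last, we replace the qualitative theorem of Ref.~\cite{ts} by a two-sided bound on the gap. The bound is independent of $N$, has the correct order in $s$, and also covers odd chains.

{\it Block energies ---}
Let $H_m=\sum_{i=1}^{m-1}{\bf s}_i\cdot{\bf s}_{i+1}$ have ground-state energy $E_m$, and let $e_\infty=\lim E_m/m$. The system Hamiltonian $H$ is $H_N$ for a chain and $H_N+{\bf s}_N\cdot{\bf s}_1$ for a ring. A state is $k$-producible if it is a mixture of pure product states whose factors contain at most $k$ spins, not necessarily consecutive. Otherwise it contains $(k+1)$-partite entanglement. The biseparable states are those with $k=N-1$, and their minimum energy is denoted by $\bar E^N_{bs}$.

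For a state of $m$ spins with end polarizations ${\bf u}=\langle{\bf s}_1\rangle$ and ${\bf v}=\langle{\bf s}_m\rangle$, define
\begin{equation}
W=\langle H_m\rangle-\tfrac12\left(|{\bf u}|^2+|{\bf v}|^2\right),\qquad f_m=\min W .
\end{equation}
Since $W$ is concave in the density matrix, the minimum is attained by a pure state. Clearly $f_1=-s^2$ and $E_m-s^2\le f_m\le E_m$. We set $E_0=f_0=0$.

Take a pure product state and cut every bond that joins different factors. This leaves segments of lengths $m_j$. A cut bond contributes ${\bf v}_j\cdot{\bf u}_{j+1}\ge-(|{\bf v}_j|^2+|{\bf u}_{j+1}|^2)/2$, so that, as in Ref.~\cite{gt},
\begin{equation}\label{seg}
\langle H\rangle\ge\sum_j f_{m_j}.
\end{equation}
Replacing the state by the product of the reduced states of the segments does not change its energy. Hence $\bar E^N_{bs}$ is attained by a pure state $\psi_A\otimes\psi_B$ in which $A$ and $B$ each consist of consecutive spins.

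Blocks of different lengths can be compared by reflection positivity, in the ground-state form of Refs.~\cite{kls,ls}. This is known to give inequalities between the energies $E_m$ \cite{ws}. We need a version that keeps track of the end polarizations.

{\it Lemma. ---} Let $\psi$ be a pure state of $m=a+b$ spins, with $a,b\ge1$ and end polarizations $({\bf u},{\bf v})$. There are states $\psi_L$ of $2a$ spins and $\psi_R$ of $2b$ spins, with end polarizations $({\bf u},-{\bf u})$ and $(-{\bf v},{\bf v})$, such that
\begin{equation}
\langle H_{2a}\rangle_{\psi_L}+\langle H_{2b}\rangle_{\psi_R}\le2\langle H_m\rangle_\psi .
\end{equation}
If $\psi$ is an eigenstate of the total $S^z$, both can be chosen with $S^z=0$.

{\it Proof. ---} Let $\bar\phi$ denote the time-reversed mirror image of a state $\phi$. This antiunitary map preserves exchange energies and reverses every spin. From the Schmidt decomposition $\psi=\sum_j\lambda_j\,l_j\otimes r_j$ across the bond $(a,a+1)$, define
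\[
\psi_L=\sum_j\lambda_j\,l_j\otimes\bar l_j,\qquad
\psi_R=\sum_j\lambda_j\,\bar r_j\otimes r_j .
\]
Each half of $\psi_L$ has the same energy as the left part of $\psi$, and likewise for $\psi_R$ and the right part. The end polarizations are as stated.

Put $X^\mu_{ij}=\langle l_i|s_a^\mu|l_j\rangle$ and $Z^\mu_{ij}=\langle r_i|s_{a+1}^\mu|r_j\rangle$. The central bonds of $\psi_L$ and $\psi_R$ together have energy
\[
-\sum_{ij\mu}\lambda_i\lambda_j\left(|X^\mu_{ij}|^2+|Z^\mu_{ij}|^2\right)
\le2\sum_{ij\mu}\lambda_i\lambda_j\,{\rm Re}\,X^\mu_{ij}Z^\mu_{ij}.
\]
The right side is $2\langle{\bf s}_a\cdot{\bf s}_{a+1}\rangle_\psi$. For the last claim, choose Schmidt vectors of definite $S^z$. $\blacksquare$

The Lemma implies
\begin{equation}\label{conc}
f_{a+b}\ge\tfrac12(f_{2a}+f_{2b}).
\end{equation}
This also holds when $a$ or $b$ vanishes, because $W(\psi\otimes\bar\psi)=2W(\psi)$. Let $F$ be the piecewise linear function that agrees with $f$ at the even integers. Taking $b=a+2$ and $b=a+1$ in Eq.~(\ref{conc}) gives, respectively,
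\begin{equation}\label{F}
F\ \text{is concave},\qquad f_m\ge F(m)\ \text{for all } m .
\end{equation}

For even $m$, let $E_m(h)$ be the ground-state energy of
\[
K_m(h)=H_m+hD,\qquad D=s_1^z-s_m^z .
\]
It is an even function of $h$, and
\begin{equation}\label{onepar}
f_m=\min_{h\ge0}\left[E_m(h)+h^2\right].
\end{equation}
Indeed, every state obeys $\langle K_m(h)\rangle+h^2\ge\langle H_m\rangle-\langle D\rangle^2/4\ge W$, with equality if ${\bf v}=-{\bf u}=h\hat{\bf z}$. By the Lemma with $a=b$, followed by a rotation, $W$ has a minimizer of this form.

Applied to a ground state of definite $S^z$, the Lemma also shows that $K_m(h)$ always has a ground state with $S^z=0$ and ${\bf v}=-{\bf u}$. At the optimal $h$ in Eq.~(\ref{onepar}), such a state must have $\langle D\rangle=-2h$, and it minimizes $W$.

{\it $k$-partite entanglement ---}
Concavity removes the optimization over partitions.

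{\it Theorem 1. ---} Let $s$ be arbitrary and $k<N$ even, and write $N=qk+r$ with $0\le r<k$. Every $k$-producible state of the chain or ring satisfies
\begin{equation}\label{kprod}
\langle H\rangle\ge qf_k+F(r)\ge Nf_k/k .
\end{equation}
Equality is attained in rings whose length is a multiple of $k$. For odd $k\ge3$, the optimal bound per spin is $\min\{f_{k-1}/(k-1),\,f_k/k\}$.

{\it Proof. ---} By Eqs.~(\ref{seg}) and (\ref{F}), $\langle H\rangle\ge\sum_jF(m_j)$ with all $m_j\le k$. If two lengths lie strictly between $0$ and $k$, moving a spin from the shorter segment to the longer one does not increase the sum. Repeating this gives the first inequality. The second follows from concavity and $F(0)=0$. Copies of a minimizer with ${\bf v}=-{\bf u}$, placed around the ring, give equality.

For odd $k$, Eq.~(\ref{F}) gives $f_m/m\ge f_{k-1}/(k-1)$ for all $m<k$, which proves the bound. The value $f_k/k$ is attained by alternating a minimizer $\psi$ with $\bar\psi$. The bound is therefore sharp in rings whose length is a multiple of $k(k-1)$. $\blacksquare$

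{\it Qubit systems ---}
For $s=1/2$, the minimum in Eq.~(\ref{onepar}) is always at $h=0$.

{\it Theorem 2. ---} Every state of an even number $m$ of qubits satisfies
\begin{equation}\label{key}
\langle H_m\rangle\ge E_m+\tfrac12\left(|\langle{\bf s}_1\rangle|^2+|\langle{\bf s}_m\rangle|^2\right),
\end{equation}
that is, $f_m=E_m$. For no even $m$ can the coefficient $1/2$ be increased. For even $k<N$ and even $N=qk+r$, with $0\le r<k$, the minimum energy of $k$-producible states is exactly
\begin{equation}\label{exact}
qE_k+E_r ,
\end{equation}
both in the chain and in the ring.

{\it Proof. ---} We express the derivative of $E_m(h)+h^2$ as a correlation function, and show that this is nonnegative.

We start with the ground state. Define $|+\rangle=|\!\downarrow\rangle$, $|-\rangle=|\!\uparrow\rangle$ on odd sites, and $|+\rangle=|\!\uparrow\rangle$, $|-\rangle=-|\!\downarrow\rangle$ on even sites. For two sites of opposite parity, $|\sigma\rangle=|{+}{+}\rangle+|{-}{-}\rangle$ is an unnormalized singlet. Let $t_j=|\sigma\rangle\langle\sigma|=1/2-2\,{\bf s}_j\cdot{\bf s}_{j+1}$ act on sites $j,j+1$, and let $p_j=|+\rangle\langle+|$ act on site $j$. Then $K_m(h)=(m-1)/4+h-G$, with
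\[
G=\tfrac12\sum_jt_j+h(p_1+p_m).
\]
For $h\ge0$, the matrix $G$ is positive semidefinite, has nonnegative entries, and is irreducible in the sector $S^z=0$. As shown above, this sector contains a ground state $\psi_h$ of $K_m(h)$. By the Perron--Frobenius theorem, $\psi_h$ is unique within the sector, and hence smooth in $h$. It is the normalized limit of $G^n|\sigma\rangle^{\otimes m/2}$ as $n\to\infty$.

Next we derive a sum rule. We use the operator
\[
Y=\sum_{i<j}\left(s_i^+s_j^--s_i^-s_j^+\right),
\]
a Yangian generator, which is known to commute with $H_m$ up to boundary terms \cite{yangian}. Apart from its $(j,j+1)$ term, $Y$ is symmetric under the exchange of qubits $j$ and $j+1$. A two-qubit calculation thus gives $[{\bf s}_j\cdot{\bf s}_{j+1},Y]=s_{j+1}^z-s_j^z$. Summing over $j$, and computing $[D,Y]$ directly, we find
\begin{align*}
[H_m,Y]&=-D,\\
[D,Y]&=2({\bf s}_1+{\bf s}_m)\cdot{\bf S}-2(s_1^z+s_m^z)S^z-2 ,
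\end{align*}
where ${\bf S}$ is the total spin. In the state $\psi_h$ we have $\langle[K_m(h),Y]\rangle=0$ and $\langle D\rangle=dE_m(h)/dh$. We also have $\langle{\bf s}_1\cdot{\bf S}\rangle=\langle{\bf s}_m\cdot{\bf S}\rangle$, because reflection combined with a $\pi$ rotation about $x$ preserves $K_m(h)$. Therefore
\begin{equation}\label{sumrule}
\frac{d}{dh}\left[E_m(h)+h^2\right]=4h\,\langle\psi_h|{\bf s}_1\cdot{\bf S}|\psi_h\rangle .
\end{equation}

To find the sign of the right side, we use valence-bond diagrams and their loops \cite{loops}, with marks similar to those of the blob algebra \cite{blob}. A diagram is a pairing of the sites by noncrossing semicircular arcs on one side of the chain. Each arc joins an odd site to an even one. An arc is outer if no other arc encloses it. Any subset of the outer arcs may be marked. The vector of a diagram has a factor $|\sigma\rangle$ for each unmarked arc and $|{+}{+}\rangle$ for each marked arc.

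Each term of $G$ maps a diagram to a nonnegative multiple of a diagram:
\begin{itemize}
\item The projector $p_1$ or $p_m$ marks the arc at that end, which is outer.
\item If $(j,j+1)$ is an arc, $t_j$ leaves it unmarked, with a factor $2$ or $1$.
\item Otherwise $t_j$ replaces the arcs joining $j$ to $i$ and $j+1$ to $l$ by an unmarked arc $(j,j+1)$ and an arc joining $i$ to $l$. The latter is marked if either old arc was. It is outer if either old arc was outer, and all other outer arcs stay outer.
\end{itemize}
Thus $\psi_h$ is a limit of nonnegative combinations of diagrams. It suffices to prove $\langle\alpha|{\bf s}_1\cdot{\bf S}|\beta\rangle\ge0$ for any two diagrams.

Draw $\alpha$ above the chain and $\beta$ below it, so that their arcs form disjoint loops. Let $\Gamma$ be the loop through site 1. Traverse it from site 1, beginning with the arc of $\beta$. Every arc of $\beta$ on $\Gamma$ is then entered at its odd end.

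On $|\beta\rangle$, the operator $2\,{\bf s}_1\cdot{\bf S}$ equals $s_1^-S^++s_1^+S^-$, with $s_1^-=|+\rangle\langle-|$ and $s_1^+=|-\rangle\langle+|$. The operators $S^\pm$ annihilate unmarked arcs. On a marked arc $c$, with the odd site written first,
\[
S^+|{+}{+}\rangle=|{-}{+}\rangle,\qquad S^-|{+}{+}\rangle=-|{+}{-}\rangle .
\]
Each resulting term is, up to its explicit sign, a count of sign assignments along the loops. The sign changes at site 1 and at $c$, is constant elsewhere, and must be $+$ on all other marked arcs. The count vanishes unless $c$ lies on $\Gamma$. The other loops then give a factor $w=2^\nu$, where $\nu$ is the number of those that carry no mark.

In the term from $s_1^-S^+$, the part of $\Gamma$ before $c$ has sign $-$, so $c$ must be the first marked arc on $\Gamma$. In the term from $s_1^+S^-$, the part after $c$ has sign $-$, so $c$ must be the last. Hence
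\begin{equation}\label{loop}
2\langle\alpha|{\bf s}_1\cdot{\bf S}|\beta\rangle=w\,(\chi_{\rm first}-\chi_{\rm last}).
\end{equation}
Here $\chi_{\rm first}$ is $1$ if $\Gamma$ has marked arcs and the first of them belongs to $\beta$, and is $0$ otherwise. The definition of $\chi_{\rm last}$ is analogous.

Now $\Gamma$ is a simple closed curve, traversed counterclockwise from its leftmost point. Draw a horizontal ray to the left from that point. From the midpoint of each marked arc on $\Gamma$, draw a vertical ray, downward for $\beta$ and upward for $\alpha$. Since marked arcs are outer, these rays are disjoint and lie outside $\Gamma$. Their feet on $\Gamma$ therefore have the same counterclockwise order as the rays have at infinity: left, down, up. So all marked arcs of $\beta$ precede all marked arcs of $\alpha$, and $\chi_{\rm last}=1$ implies $\chi_{\rm first}=1$.

Equation (\ref{loop}) is thus nonnegative, and Eqs.~(\ref{sumrule}) and (\ref{onepar}) give $f_m=E_m$.

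At $h=0$ the ground state is a singlet \cite{lm}, so Eq.~(\ref{sumrule}) gives $E_m(h)=E_m-h^2+o(h^2)$. In $\psi_h$ we then have $|{\bf u}|=|{\bf v}|=h+o(h)$ and $\langle H_m\rangle=E_m+h^2+o(h^2)$. This shows that the coefficient $1/2$ is optimal. Finally, Eq.~(\ref{exact}) is the bound (\ref{kprod}). It is attained by a product of singlet ground states of the segments. $\blacksquare$

By Eq.~(\ref{key}), polarizing the ends of even qubit segments never lowers the total energy. This explains the vanishing coupling energies found in Refs.~\cite{ts,st}. For $k=2$ and $k=4$, the thresholds per spin are $-3/8$ and $-(3+2\sqrt3)/16\simeq-0.404$. They agree with the analytical value of Ref.~\cite{gtb} and with the numerical one of Ref.~\cite{gt}, which is $-1.616$ in Pauli units.

The criterion of Ref.~\cite{ts} for extended systems requires an energy per bond below $\bar E^k_{bs}/(k-1)$. It certifies a stronger, local property, but has a limited range. For qubits and $5\le k\le8$, the values tabulated there put this threshold below $e_\infty=1/4-\ln2$ \cite{hulthen}, so no state of a long chain meets it. The thresholds of Theorem 1 lie above $e_\infty$ for every $s$ and every even $k$, as Theorem 4 will show.

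{\it $N$-partite entanglement ---}
We now turn to the biseparable minima, starting with the optimal partition.

{\it Theorem 3. ---} Let $N\ge4$ be even.

(a) For $s=1/2$, both in the chain and in the ring,
\begin{equation}\label{bs}
\bar E^N_{bs}=E_{N-2}-3/4 .
\end{equation}

(b) For any $s$, the biseparable minimum of the ring is attained by splitting off either one spin or two adjacent spins.

{\it Proof. ---} (a) The product of a singlet pair and the ground state of $H_{N-2}$ has the energy (\ref{bs}). If all segments in Eq.~(\ref{seg}) have length at most $N-2$, the proof of Theorem 1 with $k=N-2$ gives $\langle H\rangle\ge E_{N-2}+E_2$, and $E_2=-3/4$. Otherwise the lengths are $1$ and $N-1$, and
\[
\langle H\rangle\ge-\tfrac14+\tfrac12(E_{N-2}+E_N)\ge E_{N-2}-\tfrac34 .
\]
Here we used $E_N\ge E_{N-2}+E_3$ and $E_3=-1$.

(b) Let $R(m)=R(N-m)$ be the minimum for segments $A$ and $B$ of lengths $m$ and $N-m$. Take an optimal product state, with end polarizations $({\bf u},{\bf v})$ and $({\bf u}',{\bf v}')$ in cyclic order. Its coupling energy is ${\bf v}\cdot{\bf u}'+{\bf v}'\cdot{\bf u}$.

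Let $m=a+b$ with $1\le a,b\le N/2-1$. Apply the Lemma to $A$ with the split $(a,b)$, and to $B$ with the split $(N/2-b,N/2-a)$. The left double of $A$ and the right double of $B$ form a ring of $N$ spins with coupling energy $2\,{\bf v}'\cdot{\bf u}$. The other two doubles form a ring with coupling energy $2\,{\bf v}\cdot{\bf u}'$. Hence
\[
R(a+b)\ge\tfrac12[R(2a)+R(2b)] .
\]
So $R$ is concave on the even integers from $2$ to $N-2$, and it takes equal values at the two ends. It follows that $R(m)\ge R(2)$ for even $m$ in this range, and then, by the same inequality, for odd $m$. $\blacksquare$

Equation (\ref{bs}) reproduces the qubit values $-1.500$, $-2.366$ and $-3.244$ reported in Ref.~\cite{ts} for $N=4,6,8$. By concavity, the gap $E_{N-2}-E_N-3/4$ of the even qubit chain is nondecreasing in $N$. It starts at $(2\sqrt3-3)/4\simeq0.116$ for $N=4$ and tends to $2\ln2-5/4\simeq0.136$. A gap that survives as $N\to\infty$ is in fact present for every spin.

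{\it Theorem 4. ---} For every $s$ and every open chain of $N\ge2$ spins,
\begin{equation}\label{gap}
s/33\le\bar E^N_{bs}-E_N\le s .
\end{equation}
Moreover, for every even $k\ge2$,
\begin{equation}\label{depth}
\frac{s}{33k}\le\frac{f_k}{k}-e_\infty\le\frac{3s}{k}.
\end{equation}

{\it Proof. ---} We begin with the upper bounds. Measure an end spin in the overcomplete basis of spin coherent states, and leave it in the state found. On average this multiplies its bond energy by $s/(s+1)$ \cite{lieb}. A bond energy is at least $-s(s+1)$, so the mean energy rises by at most $s$. Hence an $n$-spin chain has a state of energy at most $E_n+s$ in which one end spin is fully polarized, and thus unentangled. This proves the upper bound in Eq.~(\ref{gap}).

Measuring both ends gives $f_k\le E_k+2s-s^2$. Covering a long chain by $k$-spin chains that share their end spins gives $E_k\le(k-1)e_\infty$. Since $-e_\infty\le s(s+1)$, we obtain $f_k\le ke_\infty+3s$.

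For the lower bound in Eq.~(\ref{gap}), let $\psi=\psi_A\otimes\psi_B$ be a biseparable minimizer, with the segments joined by the bond ${\bf s}_a\cdot{\bf s}_b$. Take $z$ along $\langle{\bf s}_b\rangle$. Replace each factor in turn by a ground state of definite $S^z$ in the field of the other. The product remains a minimizer. Its two polarizations cannot be parallel and nonzero, since rotating one factor would then lower the energy. So we may assume $\langle{\bf s}_a\rangle=z_A\hat{\bf z}$ and $\langle{\bf s}_b\rangle=-z_B\hat{\bf z}$, with $z_A,z_B\ge0$. As in Ref.~\cite{ts}, the factors are ground states of
\[
\tilde H_A=H_A-z_Bs_a^z,\qquad\tilde H_B=H_B+z_As_b^z .
\]
Up to a constant, $H=\tilde H_A+\tilde H_B+({\bf s}_a-z_A\hat{\bf z})\cdot({\bf s}_b+z_B\hat{\bf z})$.

We lower the energy by mixing $\psi$ with the orthogonal state $\phi=\phi_A\otimes\phi_B$, where
\[
\phi_A=s_a^-\psi_A/\sqrt{n_A},\qquad\phi_B=s_b^+\psi_B/\sqrt{n_B}.
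\]
The normalization constants obey $n_A=s(s+1)-\langle(s_a^z)^2\rangle+z_A\ge s+z_A$, and likewise $n_B\ge s+z_B$. Therefore
\begin{equation}\label{off}
\langle\phi|H|\psi\rangle=\tfrac12\sqrt{n_An_B}\ge s/2 .
\end{equation}
The diagonal elements differ by
\begin{equation}
\Delta=\langle H\rangle_\phi-\langle H\rangle_\psi=\Delta_A+\Delta_B-\delta_A\delta_B .
\end{equation}
Here $\Delta_A$ is the excitation energy of $\phi_A$ with respect to $\tilde H_A$, and similarly for $B$. The shifts are $\delta_A=\langle s_a^z\rangle_\phi-z_A$ and $\delta_B=-\langle s_b^z\rangle_\phi-z_B$.

Since $\psi_A$ is a ground state, $s_a^+\psi_A$ has nonnegative excitation energy. With all averages taken in $\psi_A$, this gives
\begin{align*}
n_A\Delta_A&\le\langle[s_a^+,[\tilde H_A,s_a^-]]\rangle\\
&=2z_Az_B-\langle{\bf s}_{a-1}\cdot{\bf s}_a\rangle-\langle s^z_{a-1}s^z_a\rangle\\
&\le2sz_A+2s^2+s\le(2s+1)\,n_A .
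\end{align*}
The terms with ${\bf s}_{a-1}$ are absent if $A$ is a single spin. The same bound holds for $B$, so $\Delta_A+\Delta_B\le4s+2$.

The state $\phi_A$ has no component with $s_a^z=s$. Hence $-2s\le\delta_A\le s-1-z_A$, and similarly for $B$. For $s=1/2$ both shifts are negative, so $\Delta\le4=8s$.

For $s\ge1$, polarize the adjoining ends of the two segments as in the first step, and rotate one segment to make them antiparallel. With $N_A$ and $N_B$ the segment lengths, this gives
\[
E_{N_A}+E_{N_B}-z_Az_B\le\bar E^N_{bs}\le E_{N_A}+E_{N_B}+2s-s^2 .
\]
Thus $z_Az_B\ge s(s-2)$, which implies $z_A,z_B\ge s-2$ and $\delta_A,\delta_B\le1$. Consequently $-\delta_A\delta_B\le2s$, and $\Delta\le6s+2\le8s$.

We now diagonalize $H$ in the span of $\psi$ and $\phi$. By Eq.~(\ref{off}) and $\Delta\le8s$, the lower eigenvalue lies below $\langle H\rangle_\psi$ by at least
\begin{equation}\label{gain}
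\sqrt{16s^2+s^2/4}-4s>s/33 .
\end{equation}
This proves Eq.~(\ref{gap}).

For the lower bound in Eq.~(\ref{depth}), let $h$ be optimal in Eq.~(\ref{onepar}) for $m=k$. Let $\psi_A$ be the corresponding ground state of $K_k(h)$, with $S^z=0$ and ${\bf v}=-{\bf u}=h\hat{\bf z}$, and put $\psi_B=\bar\psi_A$. Their product has $\langle K_{2k}(h)\rangle=2f_k-h^2$.

Repeat the above argument with $K_{2k}(h)$ in place of $H$ and with $z_A=z_B=h$. The fields at the far ends commute with $s_a^\pm$ and $s_b^\pm$, so the bounds on $\Delta_A$ and $\Delta_B$ are unchanged. By symmetry $\delta_A=\delta_B$, so $\Delta\le4s+2\le8s$. Equations (\ref{gain}) and (\ref{onepar}) then give
\[
f_{2k}\le2f_k-s/33 .
\]
Iterating this inequality and using $f_m/m\to e_\infty$, we obtain $f_k/k-e_\infty\ge(s/33k)\sum_{j\ge1}2^{-j}$, as claimed. $\blacksquare$

Every state of an open chain with energy less than $E_N+s/33$ is therefore $N$-partite entangled, however long the chain is. For even $k<N$, every state of a chain or ring with energy per spin below $e_\infty+s/(33k)$ contains $(k+1)$-partite entanglement. By the upper bounds, both statements have the optimal dependence on $s$, $N$ and $k$, up to numerical factors.

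In conclusion, we have reduced the optimal energy witness for any even entanglement depth and any spin to a single block in an adjustable boundary field. For even numbers of qubits this field vanishes, and the thresholds are sums of open-chain ground-state energies. The energy window in which $N$-partite entanglement is certified has a width of order $s$ in all open chains. We have not determined the optimal cut of open chains with odd $N$ or $s>1/2$. Nor have we shown that the single-spin cut is always the better of the two candidates in rings with $s>1/2$, as was found numerically for $N=8$ \cite{st}.

\begin{thebibliography}{99}

\bibitem{toth} G. T\'oth, Phys. Rev. A {\bf 71}, 010301(R) (2005); \v{C}. Brukner and V. Vedral, arXiv:quant-ph/0406040.

\bibitem{dowling} M. R. Dowling, A. C. Doherty, and S. D. Bartlett, Phys. Rev. A {\bf 70}, 062113 (2004).

\bibitem{gtb} O. G\"uhne, G. T\'oth, and H. J. Briegel, New J. Phys. {\bf 7}, 229 (2005).

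\bibitem{gt} O. G\"uhne and G. T\'oth, Phys. Rev. A {\bf 73}, 052319 (2006).

\bibitem{gabriel} A. Gabriel and B. C. Hiesmayr, arXiv:1203.1512.

\bibitem{ts} F. Troiani and I. Siloi, {\it Energy as witness of multipartite entanglement in spin clusters}, arXiv:1206.4928.

\bibitem{st} I. Siloi and F. Troiani, {\it Detection through exchange energy of multipartite entanglement in spin rings}, arXiv:1406.5427.

\bibitem{tp} G. T\'oth and J. Pitrik, arXiv:2605.03022.

\bibitem{kls} T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. {\bf 53}, 1019 (1988).

\bibitem{ls} E. H. Lieb and P. Schupp, arXiv:math-ph/9910037.

\bibitem{ws} J. Wojtkiewicz and R. Skolasi\'nski, arXiv:1410.5322, where the inequality is credited to P. Schupp.

\bibitem{yangian} D. Bernard, Int. J. Mod. Phys. B {\bf 7}, 3517 (1993); F. Loebbert, arXiv:1606.02947.

\bibitem{loops} B. Sutherland, Phys. Rev. B {\bf 37}, 3786 (1988); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17 (1994).

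\bibitem{blob} P. Martin and H. Saleur, Lett. Math. Phys. {\bf 30}, 189 (1994).

\bibitem{lm} E. Lieb and D. Mattis, J. Math. Phys. {\bf 3}, 749 (1962).

\bibitem{hulthen} L. Hulth\'en, Ark. Mat. Astron. Fys. {\bf 26A}, 1 (1938).

\bibitem{lieb} E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973). We use the identity ${\bf s}=(s+1)\frac{2s+1}{4\pi}\int d\Omega\,{\bf n}\,|{\bf n}\rangle\langle{\bf n}|$.

\end{thebibliography}

\end{document}
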